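\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\E}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Two-sided stability in an inverse problem for Schr\"odinger equations with non-convex interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a bounded stationary potential from one Neumann measurement, for a Schr\"odinger equation whose main coefficient jumps across an interface. Baudouin and Mercado proved Lipschitz stability for a piecewise constant coefficient that is larger inside a strongly convex inclusion. We prove it for every smooth star-shaped inclusion with this sign of the jump. More generally, we allow variable coefficients and any finite number of interfaces under a multiplier condition, with a measurement on part of the boundary. The estimate is two-sided and uses half a time derivative of the data instead of one, which is optimal. For radial coefficients the condition is necessary up to its limiting case. The proof rests on a Carleman estimate at fixed time frequency, whose weight need neither be constant on the interface nor satisfy the flux transmission condition.
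\end{abstract}

\section{Introduction}

Since the work of \textsc{Bukhgeim} and \textsc{Klibanov} \cite{BK}, Carleman estimates have been the main tool for recovering a coefficient of an evolution equation from one measurement. For the Schr\"odinger equation with constant main coefficient, Lipschitz stability for the potential is due to \textsc{Baudouin} and \textsc{Puel} \cite{BP}.

When the main coefficient jumps, the shape of the interface matters. \textsc{Baudouin} and \textsc{Mercado} \cite{BM} treated the Schr\"odinger equation with a coefficient taking two values, the larger one in a strongly convex inclusion. Their weight, like the one used for waves in \cite{BMO}, is built from the gauge function of the inclusion. The interface is a level set of this weight, which is why it has to be convex. For the wave equation, variable jumps across a strictly convex interface are handled in \cite{BIMO}, under a bound on the oscillation of the ratio of the two traces. Weights satisfying the transmission conditions are constructed in \cite{BGM} for waves with piecewise constant speed and a class of non-convex interfaces in the plane.

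Observability is known in more general geometries. The multiplier method covers star-shaped inclusions, as shown by \textsc{Lions} \cite{L}. See \cite{MS} for the Helmholtz equation, and the recent work of \textsc{Ervedoza}, \textsc{Imba}, \textsc{Mercado} and \textsc{Osses} \cite{EIMO} for waves and plates with rough coefficients. For the inverse problem, however, observability gives stability only up to a compact remainder. To remove the remainder, as in \cite{Y}, one needs uniqueness for sources of the form $f(x)R(x,t)$. Uniqueness without geometric conditions is proved in \cite{IY} for sources $f(x)R(t)$, but the recovery of a potential leads to a factor $R$ that depends on $x$.

In this paper we prove the required uniqueness, and then stability, under the multiplier condition itself. To our knowledge this is new even for a piecewise constant coefficient and a general smooth star-shaped inclusion.

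\subsection{Setting and main results}

Let $T>0$ and let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain with $C^2$ boundary $\Gm$ and outward unit normal $\nu$. Let $S\subset\Om$ be a compact $C^\infty$ hypersurface without boundary, not necessarily connected. A function is \emph{piecewise smooth} if its restriction to each component of $\Om\setminus S$ extends to a function in $C^\infty(\RR^N)$.

The main coefficient $a$ is piecewise smooth, $\inf a>0$, and its two traces differ at every point of $S$. Near $S$ we use the index $1$ for the side where $a$ is larger and $2$ for the other side. We denote by $n$ the unit normal pointing from side $1$ to side $2$. Thus
$$a_1>a_2\quad\text{on }S.$$
A prime denotes a time derivative, and $\|\cdot\|$ is the norm of $L^2(\Om)$. We write $\|\cdot\|_U$ for the norm of $L^2(U)$ when $U$ is another set or a hypersurface.

For a real potential $p\in L^\infty(\Om)$, let $y(p)$ be the solution, in the sense of transposition, of
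\begin{equation}\label{eq}
\begin{cases}
iy'+\Div(a\nabla y)+py=0&\text{in }\Om\times(0,T),\\
y=y_\Gm&\text{on }\Gm\times(0,T),\\
y(0)=y_0&\text{in }\Om,
\end{cases}
\end{equation}
where $y_0\in L^2(\Om)$ and $y_\Gm\in L^2(\Gm\times(0,T))$. Given an open set $\Gm_0\subset\Gm$, we consider two questions.

\medskip
\noindent\textbf{Uniqueness.} Is $p$ determined by $\partial_\nu y(p)$ on $\Gm_0\times(0,T)$?

\noindent\textbf{Stability.} Which norm of $\partial_\nu y(p)-\partial_\nu y(q)$ is equivalent to $\|p-q\|$?
\medskip

Our geometric hypothesis is that there are $\delta>0$ and a real, continuous, piecewise smooth function $\psi$ such that
\begin{gather}
2aD^2\psi(\xi,\bar\xi)-(\nabla a\cdot\nabla\psi)|\xi|^2\ge\delta|\xi|^2\quad\text{in }\Om\setminus S,\quad \xi\in\CC^N,\tag{$H_1$}\\
\partial_n\psi_1\le\partial_n\psi_2\quad\text{and}\quad a_2\partial_n\psi_2\le a_1\partial_n\psi_1\quad\text{on }S,\tag{$H_2$}\\
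\partial_\nu\psi\le0\quad\text{on }\Gm\setminus\Gm_0.\tag{$H_3$}
\end{gather}
We do not ask $\psi$ to be constant on $S$, and it may have critical points. If $\psi$ is $C^1$ across $S$, then $(H_2)$ only says that $\partial_n\psi\ge0$.

We write $H^1(0,T;L^\infty(\Om))$ for the space of those $y\in H^1(0,T;L^2(\Om))$ for which the norm $\big(\|y(0)\|_{L^\infty}^2+\int_0^T\|y'(t)\|_{L^\infty}^2dt\big)^{1/2}$ is finite.

\begin{Thm}\label{main}
Assume $(H_1)$--$(H_3)$ and let $T,M,r>0$. There is a constant $C=C(\Om,a,\Gm_0,T,M,r)$ with the following property. Let $p,q$ be real potentials with $\|p\|_{L^\infty},\|q\|_{L^\infty}\le M$. Suppose that $y_0$ is real valued (or purely imaginary) and that
$$|y_0|\ge r\ \text{ a.e. in }\Om,\qquad \|y(p)\|_{H^1(0,T;L^\infty(\Om))}\le M.$$
Then
\begin{equation}\label{two}
C^{-1}\|p-q\|\le\big\|\partial_\nu y(p)-\partial_\nu y(q)\big\|_{H^{1/2}(0,T;L^2(\Gm_0))}\le C\|p-q\|.
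\end{equation}
\end{Thm}

The choice $\psi=|x-x_0|^2/2$ gives the following case.

\begin{Cor}\label{star}
Suppose that, for some $x_0\in\RR^N$ and $\delta>0$,
$$(x-x_0)\cdot\nabla a\le2a-\delta\ \text{ in }\Om\setminus S,\qquad (x-x_0)\cdot n\ge0\ \text{ on }S.$$
Then the conclusion of Theorem~\ref{main} holds with $\Gm_0=\{x\in\Gm:(x-x_0)\cdot\nu>0\}$. In particular it holds when $a$ takes two values, the larger one in a smooth domain $\Om_1\Subset\Om$ that is star-shaped with respect to $x_0$.
\end{Cor}

Theorem~1 of \cite{BM} is the left inequality of \eqref{two} for a two-valued coefficient and a strongly convex $\Om_1$, with $\Gm_0=\Gm$ and with $H^1$ in place of $H^{1/2}$. We make no additional assumption on the data; the potentials are also taken real in the proof in \cite{BM}. The exponent $1/2$ cannot be lowered (Remark~\ref{opt}). On the other hand, our constant comes from a compactness argument and is not explicit, and we have not tried to lower the smoothness of $S$.

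Some geometric hypothesis is needed, even with the $H^1$ norm and the whole boundary.

\begin{Prop}\label{fail}
Suppose that $a=a(|x|)$ in a ball $B(0,r_*)\subset\Om$, and that $a(r_0)/r_0^2<a(r_1)/r_1^2$ at two points of continuity $0<r_0<r_1<r_*$. Take $p=0$, $y_0=1$ and $y_\Gm=1$, so that $y(p)\equiv1$. Then there are $c>0$ and real potentials $q_k\ne0$, tending to $0$ in $L^\infty(\Om)$, such that
$$\|\partial_\nu y(p)-\partial_\nu y(q_k)\|_{H^1(0,T;L^2(\Gm))}\le Ce^{-ck}\|p-q_k\|.$$
\end{Prop}

Thus, for a radial coefficient in a ball observed on its whole boundary, the inequality $x\cdot\nabla a\le2a-\delta$ in the sense of distributions is sufficient for Lipschitz stability, and $x\cdot\nabla a\le2a$ is necessary. For two-valued coefficients, stability fails if the inclusion is a ball carrying the smaller value. It also fails if the inclusion is a spherical shell carrying the larger value.

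Let us describe the proof. After a Fourier transform in time we deal with $\Div(a\nabla\,\cdot)+z$, $z\in\RR$. We conjugate by $e^{s\varphi}$ and use the multiplier $\nabla\varphi\cdot\nabla$ rather than $a\nabla\varphi\cdot\nabla$. The leading mixed terms on $S$ then cancel, although $\varphi$ is not constant there. A zeroth order term of the wrong sign remains. We control it microlocally when $z\ge-\E s^2$. For the other frequencies we use a feature of the coefficient problem: the factor $R$ in the source $f(x)R(x,t)$ itself solves a Schr\"odinger equation. Its large negative frequencies are therefore exponentially small near $S$, and this suffices for uniqueness.

Section~2 contains the Carleman estimate and Section~3 the proof of Theorem~\ref{main}. Proposition~\ref{fail} is proved in the Appendix.

\section{A Carleman estimate at fixed frequency}

Let $Av=\Div(a\nabla v)$. With the domain $D(A)=\{v\in H^1_0(\Om):Av\in L^2(\Om)\}$ this operator is self-adjoint. By elliptic regularity for transmission problems \cite[Chapter~4]{McL}, the graph norm is equivalent to the norm of $H^2(\Om\setminus S)$, and every $v\in D(A)$ satisfies
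$$v_1=v_2,\qquad a_1\partial_nv_1=a_2\partial_nv_2\quad\text{on }S.$$
We assume $(H_1)$--$(H_3)$ in Sections 2 and 3. The first step is to make the inequalities on $S$ strict.

\begin{Lem}\label{weight}
There is a continuous, piecewise smooth function $\varphi$ that satisfies $(H_1)$, with another $\delta>0$, and $(H_3)$, and such that, with $b_j=\partial_n\varphi_j$,
\begin{gather}
\nabla\varphi\cdot\nabla(a|\nabla\varphi|^2)\ge c|\nabla\varphi|^2\quad\text{in }\Om\setminus S,\qquad c>0,\label{W1}\\
0<b_1<b_2,\qquad a_2b_2<a_1b_1\quad\text{on }S.\label{W2}
\end{gather}
The set $\mathcal C$ of critical points of $\varphi$ in $\overline\Om\setminus S$ is compact and consists of strict local minima.
\end{Lem}

\begin{proof}
Let $\rho$ be the signed distance to $S$, defined near $S$ and positive on side $2$. Fix $\beta$ with $1<\beta<\min_S(a_1/a_2)$. Let $\psi_*$ be a continuous, piecewise smooth function that vanishes near $\Gm$ and that, near $S$, equals $\rho$ on side $1$ and $\beta\rho$ on side $2$.

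For small $\epsilon>0$, the function $\tilde\psi=\psi+\epsilon\psi_*$ satisfies $(H_1)$ with $\delta/2$, $(H_2)$ with strict inequalities, and $(H_3)$. For $\lambda>0$, the function $\varphi=e^{\lambda\tilde\psi}$ has the same three properties, with another constant in $(H_1)$. From $a_1b_1>a_2b_2>a_2b_1$ we get $b_1>0$. Moreover,
\begin{align*}
\nabla\varphi\cdot\nabla(a|\nabla\varphi|^2)
&\ge\lambda\varphi\Big(\frac\delta2+2a\lambda|\nabla\tilde\psi|^2+2\nabla a\cdot\nabla\tilde\psi\Big)|\nabla\varphi|^2\\
&\ge\lambda\varphi\Big(\frac\delta2-\frac{|\nabla a|^2}{2a\lambda}\Big)|\nabla\varphi|^2,
\end{align*}
which gives \eqref{W1} for large $\lambda$. By \eqref{W2} there are no critical points near $S$. By $(H_1)$ the Hessian is positive definite at each critical point.
\end{proof}

We fix this $\varphi$. For $s\ge0$, $z\in\RR$ and $v\in D(A)$ we set
$$w=e^{s\varphi}v,\qquad Pw=e^{s\varphi}(A+z)v,\qquad\|w\|_{1,s}^2=\|\nabla w\|^2+s^2\|w\|^2.$$

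\begin{Thm}\label{carl}
Let $\omega$ be a neighborhood of $\mathcal C$ in $\overline\Om$. There are $\E,s_0,C>0$ such that
\begin{equation}\label{C}
s\|w\|_{1,s}^2\le C\Big(\|Pw\|^2+s^3\|w\|_\omega^2+s\|\partial_\nu w\|_{\Gm_0}^2+\mathbf 1_{\{z<-\E s^2\}}\,s|z|\,\|w\|_S^2\Big)
\end{equation}
for all $v\in D(A)$, $z\in\RR$ and $s\ge s_0$.
\end{Thm}

\subsection{The basic identity}

Put $X=\nabla\varphi$. In $\Om\setminus S$ we have
\begin{equation}\label{split}
Pw=P_1w-saP_2w-s(\nabla a\cdot X)w,
\end{equation}
where
$$P_1w=\Div(a\nabla w)+Vw,\quad V=z+s^2a|X|^2,\quad P_2w=2X\cdot\nabla w+(\Delta\varphi)w.$$
Let $U$ be a component of $\Om\setminus S$, with outward normal $\nu$. Integration by parts gives
\begin{align*}
2\Re\int_U\Div(a\nabla w)X\cdot\nabla\bar w={}&\int_U\Div(aX)|\nabla w|^2-2\int_UaD^2\varphi(\nabla w,\nabla\bar w)\\
&+\int_{\partial U}a\big(2\Re(\partial_\nu w\,X\cdot\nabla\bar w)-\partial_\nu\varphi|\nabla w|^2\big),\\
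\Re\int_U\Div(a\nabla w)\Delta\varphi\,\bar w={}&-\int_Ua\Delta\varphi|\nabla w|^2-\Re\int_Ua\bar w\,\nabla\Delta\varphi\cdot\nabla w\\
&+\Re\int_{\partial U}a\Delta\varphi\,\bar w\,\partial_\nu w,\\
\Re\int_UVw\,\overline{P_2w}={}&-\int_U(X\cdot\nabla V)|w|^2+\int_{\partial U}V\partial_\nu\varphi|w|^2.
\end{align*}
We add these identities, sum over $U$, and use $w=0$ on $\Gm$. With volume integrals taken over $\Om\setminus S$, the result is
\begin{equation}\label{id}
-\Re\int P_1w\,\overline{P_2w}=I+J_\Gm+J_S,
\end{equation}
where
\begin{align*}
I={}&\int\big(2aD^2\varphi(\nabla w,\nabla\bar w)-(\nabla a\cdot X)|\nabla w|^2\big)\\
&+s^2\int X\cdot\nabla(a|X|^2)|w|^2+\Re\int a\bar w\,\nabla\Delta\varphi\cdot\nabla w,\\
J_\Gm={}&-\int_\Gm a\,\partial_\nu\varphi\,|\partial_\nu w|^2,\qquad\qquad J_S=\int_S(B_2-B_1).
\end{align*}
Here, with $\nabla_\tau$ the tangential gradient on $S$,
\begin{align*}
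B_j={}&a_jb_j\big(|\partial_nw_j|^2-|\nabla_\tau w|^2\big)+2a_j\Re(\partial_nw_j\,\nabla_\tau\varphi\cdot\nabla_\tau\bar w)\\
&+V_jb_j|w|^2+a_j\Delta\varphi_j\Re(\bar w\,\partial_nw_j).
\end{align*}
The identity \eqref{id} holds for any real, continuous, piecewise smooth $\varphi$.

\subsection{Proof of Theorem \ref{carl}}

\subsubsection{Interior and boundary terms}

By Lemma~\ref{weight},
\begin{equation}\label{int}
I+J_\Gm\ge c\|\nabla w\|^2+cs^2\||X|w\|^2-C\|w\|\|\nabla w\|-C\|\partial_\nu w\|_{\Gm_0}^2.
\end{equation}

\subsubsection{Interface terms}

The function $g=e^{s\varphi}a_j\partial_nv_j$ on $S$ does not depend on $j$, and $\partial_nw_j=g/a_j+sb_jw$. The term $2\Re(g\nabla_\tau\varphi\cdot\nabla_\tau\bar w)$ occurs in both $B_1$ and $B_2$, so it cancels. Hence
\begin{align*}
B_2-B_1={}&\Big(\frac{b_2}{a_2}-\frac{b_1}{a_1}\Big)|g|^2+(a_1b_1-a_2b_2)|\nabla_\tau w|^2+(b_2-b_1)z|w|^2\\
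&+O\big((1+s)|w|(|g|+|\nabla_\tau w|)+(1+s^2)|w|^2\big).
\end{align*}
The three coefficients in the first line are positive by \eqref{W2}. With $z_\pm=\max(\pm z,0)$, Young's inequality gives $c_0,C_0>0$ such that
\begin{equation}\label{JS}
J_S\ge c_0\big(\|g\|_S^2+\|\nabla_\tau w\|_S^2+z_+\|w\|_S^2\big)-C_0(1+s^2+z_-)\|w\|_S^2.
\end{equation}

The next proposition controls the last term. Its proof examines the roots of the conjugated symbol on both sides of $S$, a technique developed for elliptic transmission problems in \cite{Be,LRR,LRL,BLR}. The point here is that, for $z\ge0$, an arbitrarily small jump $b_2-b_1>0$ is enough, whatever the size of $\nabla_\tau\varphi$.

\begin{Prop}\label{trace}
For every $L\ge1$ there are $\E\in(0,1)$ and $s_0,C>0$ such that, for $v\in D(A)$, $s\ge s_0$ and $z\ge-\E s^2$,
$$Ls^2\|w\|_S^2\le\|g\|_S^2+\|\nabla_\tau w\|_S^2+z_+\|w\|_S^2+\frac Cs\big(\|Pw\|^2+\|w\|_{1,s}^2\big).$$
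\end{Prop}

\begin{proof}
Set $h=1/s$, $\zeta=h^2z$ and $\mathcal E=h^2(\|Pw\|+\|w\|_{1,s})$. There is nothing to prove if $\zeta\ge L$, so let $-1\le\zeta\le L$.

We fix a semiclassical quantization $\Op$ on $S$ and use the following standard facts \cite[Chapters 4, 5, 14]{Z}. They hold in the operator norm of $L^2(S)$, locally uniformly in smooth parameters. If $\chi\in C_c^\infty(T^*S)$, then $\|\Op(\chi)\|\le C\sup|\chi|+o(1)$ as $h\to0$. If $Q$ is another such operator, or a semiclassical differential operator, with principal symbol $m$, then $\Op(\chi)Q=\Op(\chi m)+O(h)$. If $\beta\in C_c^\infty(\RR)$, then $\beta(-h^2\Delta_S)=\Op(\beta(|\xi|^2))+O(h)$.

\smallskip
\emph{Step 1: a first order system.} We use the normal coordinates $(x,\rho)\mapsto x+\rho n(x)$, $x\in S$, in a collar of $S$. On each side, $a^{-1}A$ equals $\partial_\rho^2+\Delta_\rho$ up to first order terms, where $\Delta_\rho$ is the Laplacian of the metric on the parallel hypersurface. Let $b=\partial_\rho\varphi$ and $W=(w,h\partial_\rho w-bw)^T$. On each side,
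$$h\partial_\rho W=\begin{pmatrix}b&1\\Q&b\end{pmatrix}W+F,\qquad Q=-e^{s\varphi}h^2\Delta_\rho e^{-s\varphi}-\frac\zeta a,$$
and the $L^2$ norms of $F$ and $hW$ in the collar are at most $C\mathcal E$. The principal symbol of the matrix is
$$\mathsf M=\begin{pmatrix}b&1\\m&b\end{pmatrix},\qquad m=\langle\xi+id_x\varphi,\xi+id_x\varphi\rangle_\rho-\frac\zeta a,$$
where the dual metric is extended bilinearly. The eigenvalues of $\mathsf M$ are $b\pm\mu$, where $\mu^2=m$ and $\Re\mu\ge0$. At $\rho=0$,
\begin{equation}\label{m12}
W_j=(w,hg/a_j)^T,\qquad m_1=m_2+\zeta\Big(\frac1{a_2}-\frac1{a_1}\Big).
\end{equation}

\smallskip
\emph{Step 2: traces of growing modes.} Fix $(x_0,\xi_0)\in T^*S$, $\zeta_0\in[0,L]$ and a side $j$. Suppose that, for $(\rho,x,\xi,\zeta)$ near $(0,x_0,\xi_0,\zeta_0)$ on this side, there are smooth matrices $\Theta$ and $\Lambda$ with $\Theta\mathsf M=\Lambda\Theta$. Let $\Lambda_0$ be the value of $\Lambda$ at the base point, and suppose that all eigenvalues of $(-1)^j\Lambda_0$ have positive real part. We claim that
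\begin{equation}\label{grow}
\|\Op(\chi\Theta)W_j\|_S\le Ch^{-1/2}\mathcal E
\end{equation}
for $\chi$ supported near $(x_0,\xi_0)$, $\zeta$ near $\zeta_0$ and $h$ small.

Let $j=2$; the other case follows by changing $\rho$ into $-\rho$. Put $Z=\theta(\rho)\Op(\chi\Theta)W$, where $\theta$ is a cut-off with small support and $\theta(0)=1$. Let $\tilde\chi$ be a cut-off supported near $(x_0,\xi_0)$ and equal to $1$ on the support of $\chi$. By Step 1,
$$h\partial_\rho Z=\Lambda_0Z+\Op\big(\tilde\chi(\Lambda-\Lambda_0)\big)Z+F_1,$$
and the $L^2$ norm of $F_1$ in the collar is at most $C\mathcal E$. The matrix $H=\int_0^\infty e^{-t\Lambda_0^*}e^{-t\Lambda_0}dt$ is positive definite and satisfies $H\Lambda_0+\Lambda_0^*H=\mathrm{Id}$. If the neighborhoods and $h$ are small enough, the norm of $H\Op(\tilde\chi(\Lambda-\Lambda_0))$ is at most $1/4$. Then
$$h\partial_\rho(HZ,Z)_{L^2(S)}\ge\tfrac12\|Z\|_S^2-C\|F_1\|_S\|Z\|_S\ge-C\|F_1\|_S^2.$$
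Integration over $\rho>0$ gives $h\|Z(0)\|_S^2\le C\mathcal E^2$, which is \eqref{grow}.

\smallskip
\emph{Step 3: position of the roots.} We show that, for $\chi$, $\zeta$ and $h$ as above,
\begin{equation}\label{micro}
\|\Op(\chi)w\|_S\le Ch^{-1/2}\mathcal E+Ch^2\|g\|_S.
\end{equation}
If $\Re\mu_2<b_2$ at the base point, both eigenvalues of $\mathsf M$ on side $2$ have positive real part. We apply Step 2 with $\Theta=\mathrm{Id}$ and $\Lambda=\mathsf M$.

Suppose now that $\Re\mu_2\ge b_2$ at the base point. The quantity $2(\Re\mu)^2=|m|+\Re m$ does not decrease when a nonnegative number is added to $m$. Since $\zeta_0\ge0$ and $a_1>a_2$, \eqref{m12} and \eqref{W2} give
$$\Re\mu_1\ge\Re\mu_2\ge b_2>b_1>0.$$
In particular $\mu_1$ and $\mu_2$ are smooth near the base point, and $a_1\mu_1+a_2\mu_2\neq0$. Step 2 therefore applies on both sides, with
$$\Theta_j=\Big(\frac{a_j}{a_1\mu_1+a_2\mu_2}\Big)\Big|_{\rho=0}\,\big(\mu_j,\ (-1)^j\big),\qquad\Lambda_j=b+(-1)^j\mu_j.$$
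By \eqref{m12}, the principal contributions of $g$ cancel in the sum, so that in $L^2(S)$
$$\Op(\chi\Theta_1)W_1+\Op(\chi\Theta_2)W_2=\Op(\chi)w+O(h^2\|g\|_S).$$
This proves \eqref{micro}.

\smallskip
\emph{Step 4: covering.} Take $\beta\in C_c^\infty(\RR;[0,1])$ equal to $1$ on $[0,4L]$. For each $\zeta_0\in[0,L]$, a finite partition of unity gives \eqref{micro} for $\chi=\beta(|\xi|^2)$ and $\zeta$ in an open interval around $\zeta_0$. Finitely many of these intervals cover $[0,L]$, and hence cover $[-\E,L]$ for some $\E\in(0,1)$. By the spectral theorem,
$$\|(1-\beta(-h^2\Delta_S))w\|_S\le\frac h{2\sqrt L}\|\nabla_\tau w\|_S.$$
Consequently, for $\zeta\in[-\E,L]$,
$$(1-Ch)\|w\|_S\le\frac h{2\sqrt L}\|\nabla_\tau w\|_S+Ch^2\|g\|_S+Ch^{-1/2}\mathcal E.$$
It remains to multiply by $\sqrt L/h$, take squares and choose $h$ small.
\end{proof}

\subsubsection{Conclusion}

Apply Proposition~\ref{trace} with $L\ge3C_0/c_0$. For $z\ge-\E s^2$ and large $s$, \eqref{JS} gives
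$$J_S\ge-Cs^{-1}(\|Pw\|^2+\|w\|_{1,s}^2).$$
For $z<-\E s^2$ it gives directly $J_S\ge-C|z|\|w\|_S^2$. On the other hand, by \eqref{split},
\begin{align*}
-\Re\int P_1w\,\overline{P_2w}&=-\Re\int\big(Pw+s(\nabla a\cdot X)w\big)\overline{P_2w}-s\int a|P_2w|^2\\
&\le Cs^{-1}\|Pw\|^2+Cs\|w\|^2.
\end{align*}
We insert these bounds and \eqref{int} in \eqref{id}. Since $|X|$ is bounded below outside $\omega$, we find
\begin{align*}
\|w\|_{1,s}^2\le{}&Cs^{-1}\big(\|Pw\|^2+\|w\|_{1,s}^2\big)+Cs^2\|w\|_\omega^2\\
&+C\|\partial_\nu w\|_{\Gm_0}^2+C\mathbf 1_{\{z<-\E s^2\}}|z|\|w\|_S^2.
\end{align*}
For large $s$ this is \eqref{C}.\qed

\subsection{The case $s=0$}

Without the exponential weight, \eqref{id} is a Rellich--Morawetz identity. It gives the following stationary form of the multiplier estimates (compare \cite{L,MS,EIMO}).

\begin{Lem}\label{res}
There are $C,z_0>0$ such that, for all $v\in D(A)$,
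\begin{align}
\|\partial_\nu v\|_\Gm^2&\le C\big(\|(A+z)v\|^2+(1+|z|)\|v\|^2\big),&&z\in\RR,\label{up}\\
|z|\|v\|^2&\le C\big(\|(A+z)v\|^2+\|\partial_\nu v\|_{\Gm_0}^2\big),&&z\in\RR,\ |z|\ge z_0.\label{low}
\end{align}
\end{Lem}

\begin{proof}
We have
\begin{equation}\label{en}
z\|v\|^2=\int_\Om a|\nabla v|^2+\Re\int_\Om\bar v\,(A+z)v.
\end{equation}
Use \eqref{id} with $s=0$, replacing $\varphi$ by a smooth function that vanishes near $S$ and whose normal derivative on $\Gm$ is at least $1$. This bounds $\|\partial_\nu v\|_\Gm^2$ by $C(\|(A+z)v\|^2+\|v\|_{H^1}^2)$, and \eqref{up} follows from \eqref{en}.

For $z\le-1$, \eqref{en} gives $|z|\|v\|\le\|(A+z)v\|$, which implies \eqref{low}. For $z\ge0$ and $s=0$, \eqref{JS} gives $J_S\ge-C\|v\|_S^2\ge-C\|v\|\|v\|_{H^1}$. Together with \eqref{id} and \eqref{int}, this yields
$$\|\nabla v\|^2\le C\big(\|(A+z)v\|^2+\|v\|^2+\|\partial_\nu v\|_{\Gm_0}^2\big).$$
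By \eqref{en}, \eqref{low} holds for large $z$.
\end{proof}

\section{Uniqueness and stability for the inverse problem}

Multiplying the data by $i$ if necessary, we assume that $y_0$ is real. With $f=p-q$ and $R=y(p)$, the difference $u=y(q)-y(p)$ solves
\begin{equation}\label{lin}
iu'+Au+qu=f(x)R(x,t),\qquad u|_\Gm=0,\qquad u(0)=0.
\end{equation}
We study \eqref{lin} for any real $f\in L^2(\Om)$, any real $q$ with $\|q\|_{L^\infty}\le M$, and any \emph{admissible} $R$. By this we mean that:
\begin{itemize}
\item $\|R\|_{H^1(0,T;L^\infty(\Om))}\le M$, $R(0)$ is real, and $|R(0)|\ge r$ a.e.;
\item $R\in L^2(0,T;H^1_{\rm loc}(\Om))$, and $iR'+AR+pR=0$ in the sense of distributions for some real $p$ with $\|p\|_{L^\infty}\le M$.
\end{itemize}
The solution $y(p)$ of Theorem~\ref{main} is admissible. Only the local regularity has to be checked. Let $\theta\in C_c^\infty(\Om)$ be real and equal to $1$ near $S$. Testing the equation with $\theta\phi$, $\phi\in D(A)$, gives $|\int\theta R\,A\phi|\le C(\|R\|+\|R'\|)\|\phi\|_{H^1}$ for a.e. $t$. By duality,
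\begin{equation}\label{loc}
\|\theta R(t)\|_{H^1}\le C_\theta\big(\|R(t)\|+\|R'(t)\|\big).
\end{equation}
The same argument gives \eqref{loc} for every admissible $R$.

Recall that, for $F\in H^1(0,T;L^2(\Om))$, the solution of $iu'+(A+q)u=F$ with zero initial and boundary data satisfies
\begin{gather}
u'(t)=-ie^{it(A+q)}F(0)-i\int_0^te^{i(t-\tau)(A+q)}F'(\tau)\,d\tau,\label{duh}\\
\|u\|_{C^1([0,T];L^2)}+\|u\|_{C([0,T];D(A))}\le C\|F\|_{H^1(0,T;L^2)}.\label{wp}
\end{gather}
As in \cite{BP,BM}, we extend to negative times by $u(-t)=\overline{u(t)}$ and $R(-t)=\overline{R(t)}$. Since $f$, $p$, $q$ and $R(0)$ are real, both functions keep their regularity and satisfy their equations on $(-T,T)$. We set $v=u'$. Then $v\in C([-T,T];L^2(\Om))$ and
\begin{equation}\label{v}
iv'+Av+qv=fR',\qquad v(0)=-ifR(0).
\end{equation}

\begin{Thm}\label{uniq}
Let $R$ be admissible and let $u$ solve \eqref{lin}. If $\partial_\nu u=0$ on $\Gm_0\times(0,T)$, then $f=0$.
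\end{Thm}

\subsection{Negative frequencies}

We write $\widehat U(z)=\int e^{izt}U(t)\,dt$, so that $i\partial_t$ becomes $z$. Given $t_0\in(-T,T)$, choose $\ell>0$ with $|t_0|+\pi\ell/2<T$. For an even integer $s$, set
$$\chi_s(t)=\cos^s\Big(\frac{t-t_0}\ell\Big)\ \text{ if }|t-t_0|\le\frac{\pi\ell}2,\qquad\chi_s(t)=0\ \text{ otherwise}.$$
Then $\chi_s\in W^{s,\infty}(\RR)$ and
\begin{equation}\label{chi}
|\chi_s^{(k)}|\le(s/\ell)^k\quad(0\le k\le s),\qquad|\chi_s'|\le\frac{2s}\ell(\chi_s+2^{-s}).
\end{equation}
For the first bound, expand $\cos^s$ in exponentials. For the second, distinguish whether the cosine is larger or smaller than $1/2$.

Since $\widehat{\chi_sv}(z)=-\int(e^{izt}\chi_s)'u\,dt$, we have $\widehat{\chi_sv}(z)\in D(A)$ for every $z$. The next lemma combines an Agmon estimate \cite{Ag} with the iteration on derivatives of a cut-off that is customary in analytic regularity theory.

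\begin{Lem}\label{neg}
Let $\E>0$. There is $\kappa>0$, independent of $t_0$ and $\ell$, such that for all large even $s$
$$\int_{-\infty}^{-\E s^2}|z|\,\|\widehat{\chi_sv}(z)\|_S^2\,dz\le Ce^{-\kappa s}.$$
The constant $C$ and the threshold for $s$ may depend on $t_0$, $\ell$, $\E$ and $f$.
\end{Lem}

\begin{proof}
Write $z=-\sigma^2$ with $\sigma\ge\sqrt\E s$. For $0\le k\le s$ set
$$Y_k=(\ell/s)^k\,\widehat{\chi_s^{(k)}R'}(z),\qquad V_k=(\ell/s)^k\,\widehat{\chi_s^{(k)}v}(z).$$
By \eqref{chi}, $\|Y_k\|_{L^\infty}+\|V_k\|\le C$. For $k<s$, an integration by parts in time shows that $Y_k,V_k\in H^1_{\rm loc}(\Om)$ and that
\begin{equation}\label{rec}
(A+p-\sigma^2)Y_k=\frac{is}\ell Y_{k+1},\qquad(A+q-\sigma^2)V_k=\frac{is}\ell V_{k+1}+fY_k.
\end{equation}

Let $d(x)=\operatorname{dist}(x,S)$, $d_0=\frac12\operatorname{dist}(S,\Gm)$ and $\gamma=(8\|a\|_{L^\infty})^{-1/2}$. The Lipschitz function $E=(e^{-\gamma\sigma d}-e^{-\gamma\sigma d_0})_+$ has compact support in $\Om$, and
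$$0\le E\le1,\qquad a|\nabla E|^2\le\frac{\sigma^2}4\big(E^2+e^{-2\gamma\sigma d_0}\big).$$
If $Y\in L^2(\Om)\cap H^1_{\rm loc}(\Om)$ and $(A+p-\sigma^2)Y=G$, testing with $E^2\bar Y$ gives
$$\int a|\nabla(EY)|^2+\int(\sigma^2-p)|EY|^2=\int a|\nabla E|^2|Y|^2-\Re\int E^2G\bar Y.$$
For $\sigma^2\ge4M$ we deduce
\begin{equation}\label{agmon}
\mathcal N(Y)^2\le e^{-2\gamma\sigma d_0}\|Y\|^2+\frac2{\sigma^2}\Big|\int E^2G\bar Y\Big|,
\end{equation}
where $\mathcal N(Y)^2=\|EY\|^2+2\sigma^{-2}\int a|\nabla(EY)|^2$. The same holds with $q$ in place of $p$.

Put $\vartheta=2s/(\ell\sigma^2)$. For large $s$ we have $\vartheta\le\sigma^{-1/2}\le1/2$. By \eqref{rec} and \eqref{agmon},
$$\|EY_k\|\le Ce^{-\gamma\sigma d_0}+\vartheta\|EY_{k+1}\|,\qquad k<s.$$
Iterating up to the index $s$, we obtain
$$\|EY_k\|\le C\delta_\sigma\quad\text{for }k\le s/2,\qquad\text{where }\delta_\sigma=e^{-\gamma\sigma d_0}+\sigma^{-s/4}.$$
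Interpolation with the $L^\infty$ bound gives $\|EY_k\|_{L^{2N}}\le C\delta_\sigma^{1/N}$. Since $H^1(\Om)\subset L^{2N/(N-1)}(\Om)$, H\"older's inequality shows that
$$\Big|\int E^2fY_k\bar V_k\Big|\le C\|f\|\,\delta_\sigma^{1/N}\|EV_k\|_{H^1}\le C\delta_\sigma^{1/N}\sigma\,\mathcal N(V_k).$$
Applying \eqref{agmon} to $V_k$, we get $\mathcal N(V_k)\le C\delta_\sigma^{1/N}+\vartheta\|EV_{k+1}\|$ for $k<s/2$. A second iteration gives $\mathcal N(V_0)\le C\delta_\sigma^{1/N}$.

For large $s$ we have $E\ge1/2$ on $S$, so the trace theorem gives $\|V_0\|_S\le C\sigma\delta_\sigma^{1/N}$. The integral in the statement is therefore at most
$$C\int_{\sqrt\E s}^\infty\sigma^5\big(e^{-2\gamma d_0\sigma/N}+\sigma^{-s/(2N)}\big)\,d\sigma.$$
This proves the lemma with $\kappa=\gamma d_0\sqrt\E/N$.
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}

Suppose that $f\ne0$. Let $K\subset\overline\Om$ be the closure of the union of the essential supports of the functions $v(t)$, $|t|<T$. By \eqref{v}, $K$ contains the support of $f$, so it is not empty. It has no isolated point, because the support of an $L^2$ function has none. Adding a constant to $\varphi$ does not affect \eqref{C}, so we may assume that
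$$\max_K\varphi=0.$$
A point of $K\cap\mathcal C$ is a strict local minimum of $\varphi$ and is not isolated in $K$. Hence $\varphi<0$ at such a point. By compactness there are $\eta_0>0$ and a neighborhood $\omega$ of $\mathcal C$ such that $\varphi\le-\eta_0$ on $K\cap\omega$. Take $\E$ from Theorem~\ref{carl} and $\kappa$ from Lemma~\ref{neg}, and fix
$$0<\eta<\min(\eta_0,\kappa/2,\log2).$$

Let $t_0\in(-T,T)$. The constants below may depend on $t_0$, but $\eta$ does not. For large even $s$, set $W=e^{s\varphi}\chi_sv$ and
$$F=e^{s\varphi}(i\partial_t+A)(\chi_sv)=e^{s\varphi}\big(\chi_sfR'-q\chi_sv+i\chi_s'v\big).$$
Since $\varphi\le0$ on $K$, \eqref{chi} gives
\begin{equation}\label{F}
\int\|F\|^2dt\le C\Big(\|e^{s\varphi}f\|^2+s^2\int\|W\|^2dt+s^24^{-s}\Big).
\end{equation}

We apply \eqref{C} to $\widehat{\chi_sv}(z)$ and integrate in $z$. The term on $\Gm_0$ vanishes by assumption. The function $\widehat{\chi_sv}(z)$ is supported in $K$, where $e^{s\varphi}\le1$, so Lemma~\ref{neg} bounds the term on $S$. By Plancherel's theorem, $W\in L^2(\RR;H^1_0(\Om))$ and
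$$s\int\|W\|_{1,s}^2dt\le C\Big(\int\|F\|^2dt+s^3e^{-2\eta_0s}+se^{-\kappa s}\Big).$$
We insert \eqref{F} and absorb the term $s^2\int\|W\|^2dt$. For large $s$ this gives
\begin{equation}\label{WF}
s\int\|W\|_{1,s}^2dt+\int\|F\|^2dt\le C\big(\|e^{s\varphi}f\|^2+e^{-2\eta s}\big).
\end{equation}

As $e^{s\varphi}$ is Lipschitz, the equation shows that $W'\in L^2(\RR;H^{-1}(\Om))$. Pairing the equation of $\chi_sv$ with $e^{2s\varphi}\chi_sv$, we get
$$\frac12\frac d{dt}\|W\|^2=2s\Im\int_\Om a\bar W\,\nabla\varphi\cdot\nabla W+\Im\int_\Om F\bar W\le C\|W\|_{1,s}^2+s^{-2}\|F\|^2.$$
We integrate from $-T$ to $t_0$ and use \eqref{WF}:
\begin{equation}\label{key}
\|e^{s\varphi}v(t_0)\|^2\le\frac Cs\big(\|e^{s\varphi}f\|^2+e^{-2\eta s}\big).
\end{equation}

First take $t_0=0$. Since $|v(0)|\ge r|f|$, we find $\|e^{s\varphi}f\|\le Ce^{-\eta s}$ for large even $s$. Now let $t_0$ be arbitrary. By \eqref{key}, $\|e^{s(\varphi+\eta)}v(t_0)\|$ stays bounded as $s\to\infty$ through even integers. Hence $v(t_0)=0$ a.e. in $\{\varphi>-\eta\}$. It follows that $K\subset\{\varphi\le-\eta\}$, which contradicts $\max_K\varphi=0$.\qed

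\subsection{Proof of Theorem \ref{main}}

It suffices to show that the solution of \eqref{lin} satisfies
\begin{equation}\label{twolin}
C^{-1}\|f\|\le\|\partial_\nu u\|_{H^{1/2}(0,T;L^2(\Gm_0))}\le C\|f\|,
\end{equation}
uniformly in $f$, $q$ and admissible $R$. We pass from Lemma~\ref{res} to estimates in time by Fourier transform, as in \cite{BZ}, and remove the low frequencies by compactness and uniqueness, as in \cite{Y}.

\smallskip
\emph{Upper bound.} By \eqref{wp}, the norm of $fR-qu$ in $H^1(0,T;L^2(\Om))$ is at most $C\|f\|$. Extend this function to $F\in H^1(\RR;L^2(\Om))$, with comparable norm. Solve $(i\partial_t+A)\tilde u=F$, $\tilde u(0)=0$, and multiply $\tilde u$ by a cut-off in time equal to $1$ on $[0,T]$. We obtain an extension $U$ of $u$ such that $U$ and $(i\partial_t+A)U$ are bounded by $C\|f\|$ in $H^1(\RR;L^2(\Om))$. Apply \eqref{up} to $\widehat U(z)$, multiply by $1+|z|$ and integrate in $z$. This gives the right inequality of \eqref{twolin}.

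\smallskip
\emph{Lower bound.} If it fails, there are $f_k$, $q_k$ and admissible $R_k$, with potentials $p_k$, whose solutions $u_k$ satisfy
$$\|f_k\|=1,\qquad G_k:=\partial_\nu u_k\to0\quad\text{in }H^{1/2}(0,T;L^2(\Gm_0)).$$

\emph{Step 1: the limit is zero.} Along a subsequence, $f_k\rightharpoonup f$ in $L^2(\Om)$, and $p_k$, $q_k$ converge weakly-$*$ in $L^\infty(\Om)$ to some $p$, $q$. By \eqref{loc}, $R_k$ is bounded in $H^1(\Om'\times(0,T))$ for each $\Om'\Subset\Om$. It is also uniformly bounded, so a subsequence converges to some $R$ in $L^2(\Om\times(0,T))$. The bound in $H^1(0,T;L^2(\Om))$ improves this to convergence in $C([0,T];L^2(\Om))$.

It follows that $R(0)$ is real, $|R(0)|\ge r$, $R\in L^2(0,T;H^1_{\rm loc}(\Om))$ and $iR'+AR+pR=0$. The closed ball of radius $M$ of $H^1(0,T;L^\infty(\Om))$ is convex and, by Fatou's lemma, closed in $H^1(0,T;L^2(\Om))$. It is therefore weakly closed and contains $R$. Thus $R$ is admissible.

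By \eqref{wp} and Ascoli's theorem, a further subsequence of $u_k$ converges to some $u$, strongly in $C([0,T];L^2(\Om))$ and weakly in $H^1(0,T;L^2(\Om))\cap L^2(0,T;D(A))$. In each of the products $q_ku_k$ and $f_kR_k$ one factor converges strongly. So $u$ solves \eqref{lin}, and $\partial_\nu u=0$ on $\Gm_0\times(0,T)$. Theorem~\ref{uniq} gives $f=0$, and hence $u=0$. After the extension to negative times,
\begin{equation}\label{zero}
u_k\to0\quad\text{in }C([-T,T];L^2(\Om)).
\end{equation}

\emph{Step 2: extension of the data.} Odd reflection is not bounded on $H^{1/2}$, so the extension of $G_k$ needs an argument. The Gagliardo form of the norm gives
$$\|G_k\|^2_{H^{1/2}(-T,T;L^2(\Gm_0))}\le C\|G_k\|^2_{H^{1/2}(0,T;L^2(\Gm_0))}+C\int_0^T\|G_k(t)\|_{\Gm_0}^2\frac{dt}t.$$
By the trace inequality, \eqref{wp} and $u_k(0)=0$,
\begin{equation}\label{tr}
\|G_k(t)\|_{\Gm_0}^2\le C\|u_k(t)\|^{1/2}\|u_k(t)\|_{D(A)}^{3/2}\le Ct^{1/2}.
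\end{equation}
The last integral is thus at most $C\tau^{1/2}+\tau^{-1}\|G_k\|^2_{\Gm_0\times(0,T)}$ for every $\tau\in(0,T)$. Hence $G_k\to0$ in $H^{1/2}(-T,T;L^2(\Gm_0))$.

\smallskip
\emph{Step 3: high frequencies.} Let $\chi\in C_c^\infty(-T,T)$ be equal to $1$ on $[0,T/2]$, and put $U_k=\chi u_k$. Then
$$F_k=(i\partial_t+A)U_k=\chi f_kR_k-q_kU_k+i\chi'u_k$$
is bounded in $H^1(\RR;L^2(\Om))$. For $z_1\ge z_0$, \eqref{low} gives
\begin{align*}
\int z^2\|\widehat U_k\|^2dz\le{}&z_1^2\int\|\widehat U_k\|^2dz+\frac C{z_1}\int z^2\|\widehat F_k\|^2dz\\
&+C\int|z|\,\|\widehat{\chi G_k}\|_{\Gm_0}^2dz.
\end{align*}
We let $k\to\infty$, using \eqref{zero} and Step 2, and then $z_1\to\infty$. This shows that $u_k'\to0$ in $L^2(\Om\times(0,T/2))$. But \eqref{duh} gives $\|u_k'(t)\|\ge r-M\sqrt t$ for all $k$. This contradiction proves \eqref{twolin}, and Theorem~\ref{main} follows.\qed

\begin{rem}\label{opt}\rm
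The left inequality of \eqref{two} is false with $H^\alpha$, $\alpha<1/2$, in place of $H^{1/2}$. Indeed, fix $p$ and the data, and let $q_k=p+\cos(kx_1)$, enlarging $M$ if necessary. Then $p-q_k$ tends to $0$ weakly but not strongly in $L^2(\Om)$. As in Step 1, $u_k\to0$ in $C([0,T];L^2(\Om))$. By the first inequality of \eqref{tr}, $\partial_\nu u_k\to0$ in $L^2(\Gm_0\times(0,T))$. This sequence is bounded in $H^{1/2}(0,T;L^2(\Gm_0))$, so it tends to $0$ in $H^\alpha(0,T;L^2(\Gm_0))$.
\end{rem}

\section*{Appendix: Proof of Proposition \ref{fail}}

We take whispering gallery quasimodes as potentials. Such modes are classical in transmission problems; see \cite{PV}.

There are compact intervals $I_0,I_1\subset(0,r_*)$ with nonempty interiors, with $I_0$ to the left of $I_1=[r_2,r_3]$, and numbers $0<\alpha_0<\alpha_1$, such that $a$ is smooth near both intervals and
$$a(\varrho)\le\alpha_0\varrho^2\ \text{ on }I_0,\qquad a(\varrho)\ge\alpha_1\varrho^2\ \text{ on }I_1.$$
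Let $\mathcal Y_k$ be a nonzero real spherical harmonic of degree $k$, and let $m_k=k(k+N-2)$. The functions of the form $F(|x|)\mathcal Y_k(x/|x|)$ form a reducing subspace for $-A$ on $B=B(0,r_3)$ with Dirichlet conditions. Let $\lambda_k$ be the lowest eigenvalue in this subspace, and let $\phi_k$ be a real normalized eigenfunction. By the De Giorgi--Moser estimate, $\phi_k\in L^\infty(B)$. A fixed trial function $F$ supported in $I_0$ shows that $0<\lambda_k\le\alpha_0m_k+C$.

Let $E=(e^{\gamma k(|x|-r_2)}-1)_+$ with $\gamma>0$. Testing the equation with $E^2\phi_k$, we get
$$\int_Ba|\nabla(E\phi_k)|^2-\lambda_k\|E\phi_k\|_B^2=\int_Ba|\nabla E|^2\phi_k^2\le C\gamma^2k^2\big(\|E\phi_k\|_B^2+1\big).$$
The angular part of the first integral is at least $\alpha_1m_k\|E\phi_k\|_B^2$. For large $k$, the left side is therefore at least $c(\|\nabla(E\phi_k)\|_B^2+k^2\|E\phi_k\|_B^2)$, with $c>0$ independent of $\gamma$. Taking $\gamma$ small gives $\|E\phi_k\|_{H^1(B)}\le Ck$. Hence the $H^1$ norm of $\phi_k$ in the shell $(r_2+r_3)/2<|x|<r_3$ is $O(e^{-ck})$, for some new $c>0$.

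Let $\theta\in C_c^\infty(B)$ be real and equal to $1$ for $|x|\le(r_2+r_3)/2$. Then $\theta\phi_k\in D(A)$, $\|\theta\phi_k\|\to1$ and $\|(A+\lambda_k)(\theta\phi_k)\|\le Ce^{-ck}$. Let $q_k$ be the positive multiple of $\theta\phi_k$ with $\|q_k\|_{L^\infty}=e^{-ck}$. The function $e_k=(A+\lambda_k+q_k)q_k$ satisfies $\|e_k\|\le Ce^{-ck}\|q_k\|$.

The difference $u=y(q_k)-1$ solves \eqref{lin} with $q=q_k$, $f=-q_k$ and $R=1$. By \eqref{duh}, $u'=ie^{it(A+q_k)}q_k$. So $\tilde v=u'-ie^{-i\lambda_kt}q_k$ solves
$$i\tilde v'+(A+q_k)\tilde v=-ie^{-i\lambda_kt}e_k,\qquad\tilde v(0)=0.$$
By \eqref{wp}, which uses no geometric hypothesis,
$$\|\tilde v\|_{C([0,T];D(A))}\le Ck^2e^{-ck}\|q_k\|.$$
Since $q_k$ vanishes near $\Gm$, we have $\partial_\nu u'=\partial_\nu\tilde v$. As $u(0)=0$, the trace theorem gives the stated estimate with a smaller $c$.\qed

\end{document}
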